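\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,cite}
\usepackage[T1]{fontenc}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\, \cdot \, }
\newcommand{\mascP}{\mathscr P}
\newcommand{\UU}{\mathbb U}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sW}{\mathsf W}
\newcommand{\pp}{\mathsf p}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp continuity on Orlicz modulation spaces]
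{Necessary and sufficient conditions for continuity of
pseudo-differential operators on Orlicz modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quasi-Young functions for which the
pseudo-differential operators with symbols in $M^{\Phi _0,\Psi _0}$
are continuous from $M^{\Phi _1,\Psi _1}$ to $M^{\Phi _2,\Psi _2}$.
The criterion is one explicit inequality between the inverses of the
six functions. It requires no $\Delta _2$-condition, and it covers the
quasi-Banach case. We also characterize when all these operators are
compact, and when Wigner distributions are continuous between such
spaces. This extends and completes the sufficient conditions which
Gumber, Rana, Toft and {\"U}ster gave for symbols in $M^{p,q}$. As an
application we find all classes $M^{\Phi _0,\Psi _0}$ which act on
the Orlicz modulation space attached to the entropy functional.
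\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

The modulation spaces $M^{p,q}$ of Feichtinger \cite{F1} measure a
distribution by a mixed Lebesgue norm of its short-time Fourier
transform. They serve both as symbol classes and as domains for
pseudo-differential operators $\op (a)$, and it is known exactly how
these two roles interact. For exponents in $[1,\infty ]$, Cordero and
Nicola \cite{CorNic} found necessary and sufficient conditions for
$\op (a)$ to map $M^{p_1,q_1}$ into $M^{p_2,q_2}$ for every
$a\in M^{p,q}$. Guo, Chen, Fan and Zhao \cite{GCFZ} characterized the
related estimates for Wigner distributions, with weights and with
exponents in $(0,\infty ]$, by means of discrete inequalities.

Orlicz norms give a finer scale, the Orlicz modulation spaces
$M^\Phi$ and $M^{\Phi ,\Psi}$ of \cite{SchF,ToUsNaOz}. (Notation is
explained in Section \ref{sec1}.) Gumber, Rana, Toft and {\"U}ster
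\cite{GRTU} showed that this refinement matters for the entropy of
short-time Fourier transforms. Their main theorem concerns the map
\begin{equation}\label{Eq:OldMap}
\op (a):M^{\Phi _1,\Psi _1}(\rr d)\to M^{\Phi _2^*,\Psi _2^*}(\rr d),
\qquad a\in M^{p,q}(\rr {2d}),\quad 1\le q\le p .
\end{equation}
For $p>1$ it asserts continuity when, near the origin,
\begin{equation}\label{Eq:OldCond}
\Phi _1^{-1}(s),\ \Phi _2^{-1}(s)\lesssim s^{\frac 1{q'}}
\quad \text{and}\quad
\Phi _1^{-1}(s)\Phi _2^{-1}(s)\lesssim s^{\frac 1{p'}+\frac 1{q'}},
\end{equation}
the same holds for $\Psi _1,\Psi _2$, and the four Young functions
satisfy a local $\Delta _2$-condition and are $p'$-steered (see Remark
\ref{Rem:Old}). Other contributions treat special configurations, such
as symbols in $M^{\infty ,r}$ with $r\le 1$, or symbols and ranges
governed by a single Young function
\cite{TofUst,ToPfTe,NaPfTeTo,OzToUs}. As far as we know, the
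admissible Young functions have not been characterized, even for
\eqref{Eq:OldMap}.

Here we give such a characterization. The symbols may also belong to
Orlicz modulation spaces, and nothing is assumed about the six
quasi-Young functions. Let $\Gamma$ be the set of all
$(s_0,t_0,s_1,t_1,s_2,t_2)\in (0,1]^6$ such that
\begin{equation}\label{Eq:Gamma}
\max (s_1,s_2)\max (t_1,t_2)\le s_0,
\qquad
s_1t_1s_2t_2\le s_0t_0\le \min (s_1t_1,s_2t_2).
\end{equation}
The following is the unweighted form of our main result, Theorem
\ref{Thm:Main}.

\begin{thm}\label{Thm:Intro}
Let $\Phi _i$ and $\Psi _i$, $i=0,1,2$, be quasi-Young functions. Then
$\op (a)$ is continuous from $M^{\Phi _1,\Psi _1}(\rr d)$ to
$M^{\Phi _2,\Psi _2}(\rr d)$ for every
$a\in M^{\Phi _0,\Psi _0}(\rr {2d})$, if and only if
$$
\frac {\Phi _0^{-1}(s_0)\Psi _0^{-1}(t_0)}{s_0t_0}\,
\Phi _1^{-1}(s_1)\Psi _1^{-1}(t_1)
\lesssim
\frac {\Phi _2^{-1}(s_2)\Psi _2^{-1}(t_2)}{s_2t_2}
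\quad \text{on}\quad \Gamma .
$$
\end{thm}

For symbols in $M^{p,q}$, $0<p,q\le \infty$, the criterion splits into
two inequalities in two variables (Corollary \ref{Cor:Leb}). In the
setting of \cite{GRTU} it reads as follows.

\begin{prop}\label{Prop:Intro}
Let $1\le q\le p\le \infty$, and let $\Phi _i,\Psi _i$, $i=1,2$, be
Young functions. Then \eqref{Eq:OldMap} is continuous for every
$a\in M^{p,q}(\rr {2d})$, if and only if
\begin{equation}\label{Eq:TwoVar}
\Phi _1^{-1}(s)\Phi _2^{-1}(t)
\lesssim \max (s,t)^{\frac 1{p'}}\min (s,t)^{\frac 1{q'}},
\qquad s,t\in (0,1],
\end{equation}
and the same estimate holds for $\Psi _1,\Psi _2$.
\end{prop}

Thus \eqref{Eq:OldCond} is the restriction of the exact condition to
the segments $t=1$, $s=1$ and $s=t$. For power functions these segments
are decisive, but in general they are not. In fact, Example
\ref{Ex:Counter} shows that one alternative in the definition of
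steered functions in \cite{GRTU} has to be understood in the stronger
form which is used in the proof there.

We obtain equally complete results for Wigner distributions (Theorem
\ref{Thm:Wigner}) and for compactness (Theorem \ref{Thm:Compact}). The
sufficiency parts hold for all weights admitted in \cite{GRTU}. For
the entropy space $M^\Phi$, where $\Phi (t)=-t^2\log t$ near the
origin, it is observed in \cite{GRTU} that symbols in $M^{p,p'}$,
$p>2$, give continuous operators, while symbols in $M^2$ need not. We
show that $M^{\Phi ^*,\Phi}$ is a sharp substitute at this endpoint
(Theorem \ref{Thm:Entropy}).

The proofs use neither duality nor convolution inequalities. We pass to
matrix classes of the kind used in \cite{Toft16}, and attach a
probability distribution to a matrix and a sequence. Orlicz norms can
then be read off from conditional probabilities at one typical point,
and $\Gamma$ describes the possible values of these probabilities. The
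idea is related to the duality between Brascamp--Lieb inequalities and
entropy inequalities \cite{CarCor}, and to the information spectrum
method \cite{Han}. Conditions on Young functions and their inverses for
products and convolutions go back to And\^o \cite{Ando} and O'Neil
\cite{ONeil}.

Section \ref{sec2} contains the matrix estimates, and Section
\ref{sec3} the results on operators and Wigner distributions. The
entropy space is treated in Section \ref{sec4}.

\section{Preliminaries}\label{sec1}

In this section we fix the notation and collect the background which we
need. Standard facts that are stated without proof can be found in
\cite{Gro1,GRTU,Toft15B,ToPfTe,ToUsNaOz}. We write $F\lesssim G$ when
$F\le CG$ with a constant $C$ which is independent of the variables,
and $F\asymp G$ when $F\lesssim G\lesssim F$.

\subsection{Gelfand-Shilov spaces and weight functions}

For $X=(x,\xi )\in \rr {2d}$ we put
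$\psi _X=e^{i\scal \cdo \xi}\psi (\cdo -x)$. The short-time Fourier
transform and its adjoint are
$$
V_\psi f(X)=(2\pi )^{-\frac d2}(f,\psi _X),
\qquad
V_\psi ^*F=(2\pi )^{-\frac d2}\int F(X)\psi _X\, dX .
$$
We work in the Gelfand-Shilov space $\Sigma _1(\rr d)$ and its dual
$\Sigma _1'(\rr d)$. Let $\psi \in \Sigma _1$. Then
$|V_\psi f(X)|\lesssim e^{-R|X|}$ for every $R>0$ if $f\in \Sigma _1$,
and $|V_\psi f(X)|\lesssim e^{R|X|}$ for some $R>0$ if
$f\in \Sigma _1'$. Throughout,
$\phi (x)=\pi ^{-d/4}e^{-|x|^2/2}$. It satisfies
\begin{equation}\label{Eq:Gauss}
V_\phi ^*V_\phi =\operatorname{Id}
\quad \text{and}\quad
|(\phi _X,\phi _Y)|=e^{-|X-Y|^2/4}.
\end{equation}

The class $\mascP _E(\rr n)$ of moderate weights consists of the
positive measurable $\omega$ with
$\omega (x+y)\lesssim \omega (x)e^{R|y|}$ for some $R>0$. After passing
to equivalent weights we may assume that they are continuous.

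\subsection{Orlicz spaces}

A \emph{Young function} is a convex function
$\Phi :[0,\infty )\to [0,\infty ]$ with $\Phi (0)=0$, which is neither
identically $0$ nor identically $\infty$ on $(0,\infty )$. If
$t\mapsto \Phi (t^{1/r})$ is a Young function, $r\in (0,1]$, then
$\Phi$ is a \emph{quasi-Young function} of order $r$. The order can
always be decreased, and $r$ will denote a common order of the
functions at hand. We take these functions left continuous, which does
not affect any norm. Put
$$
\Phi ^{-1}(s)=\sup \{ \, t\ge 0\, ;\, \Phi (t)\le s\, \} \in (0,\infty ),
\qquad s>0 .
$$
This is the essential inverse of \cite{GRTU}. Since
$\Phi (\lambda t)\ge \lambda ^r\Phi (t)$ for $\lambda \ge 1$, we have
\begin{gather}
\Phi (t)\le s\ \Leftrightarrow \ t\le \Phi ^{-1}(s),
\qquad
\Phi (t)\ge s\ \Rightarrow \ t\ge \Phi ^{-1}(s),
\label{Eq:Inv}
\\
\Phi ^{-1}(s)\le \Phi ^{-1}(Ls)\le L^{1/r}\Phi ^{-1}(s),
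\qquad L\ge 1 .
\label{Eq:Doubling}
\end{gather}
The conjugate $\Phi ^*(t)=\sup _{u\ge 0}(tu-\Phi (u))$ of a Young
function satisfies (see \cite{RaoRen})
\begin{equation}\label{Eq:Conj}
s\le \Phi ^{-1}(s)(\Phi ^*)^{-1}(s)\le 2s .
\end{equation}

The quasi-norm $\nm F{L^\Phi}$ is the infimum of all $\lambda >0$ with
$\int \Phi (|F|/\lambda )\le 1$. The space $L^p$, $0<p\le \infty$,
corresponds to $\Phi ^{-1}(s)=s^{1/p}$. On $\rr n\times \rr n$, the
quasi-norm of $L^{\Phi ,\Psi}$ is obtained by taking the $L^\Phi$
quasi-norm in the first variable and then the $L^\Psi$ quasi-norm in
the second. It is convenient to treat the two types together.

\begin{defn}
An \emph{Orlicz parameter} $\Theta$ is either a pair $(\Phi ,\Psi )$ of
quasi-Young functions, or a single quasi-Young function $\Phi$. We put
\begin{alignat*}{3}
L^\Theta &=L^{\Phi ,\Psi}, &\qquad
\Theta ^{-1}(s,t)&=\Phi ^{-1}(s)\Psi ^{-1}(t), &\qquad
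&\text{if }\Theta =(\Phi ,\Psi ),
\\
L^\Theta &=L^{\Phi}, &
\Theta ^{-1}(s,t)&=\Phi ^{-1}(st), &
&\text{if }\Theta =\Phi .
\end{alignat*}
The corresponding sequence space on $\zz n\times \zz n$ is denoted by
$\ell ^\Theta$. The space $\UU ^\Theta$ consists of the matrices
$b=(b(j,k))_{j,k\in \zz {2d}}$ for which $(k,m)\mapsto b(k+m,k)$
belongs to $\ell ^\Theta (\zz {2d}\times \zz {2d})$, with the inherited
quasi-norm.
\end{defn}

The sets $\{ j-k=m\}$ are called diagonals, and we write
$(bc)(j)=\sum _kb(j,k)c(k)$. All the spaces above are solid,
translation invariant and $r$-normed, and they have the Fatou property.
In particular
$\ell ^r\hookrightarrow \ell ^\Theta \hookrightarrow \ell ^\infty$, and
\begin{equation}\label{Eq:Conv}
\nm {g*c}{\ell ^\Theta}\le \nm g{\ell ^r}\nm c{\ell ^\Theta},
\qquad
\nm {g*b}{\UU ^\Theta}\le \nm g{\ell ^r}\nm b{\UU ^\Theta},
\end{equation}
with convolutions on $\zz {2n}$ and $\zz {4d}$, respectively. Suppose
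that the second variable takes $M_2$ values on
$E\subseteq \zz n\times \zz n$, each of them exactly $M_1$ times. Then
\eqref{Eq:Inv} gives
\begin{equation}\label{Eq:Indicator}
\nm {\chi _E}{\ell ^\Theta}=1/\Theta ^{-1}(1/M_1,1/M_2).
\end{equation}

\subsection{Orlicz modulation spaces}

Let $\omega \in \mascP _E(\rr {2d})$. Then
$M^\Theta _{(\omega )}(\rr d)$ is the space of all
$f\in \Sigma _1'(\rr d)$ for which
$$
\nm f{M^\Theta _{(\omega )}}=\nm {\omega V_\phi f}{L^\Theta}<\infty .
$$
It is a quasi-Banach space, and
$\Sigma _1\hookrightarrow M^\Theta _{(\omega )}\hookrightarrow \Sigma _1'$.
The weight is omitted when it equals $1$. We stress that
$M^{\Phi ,\Phi}$ and $M^\Phi$ may differ (see Remark \ref{Rem:Fubini}).

\subsection{Pseudo-differential operators and Wigner distributions}

Let $A$ be a real $d\times d$ matrix. The $A$-Wigner distribution is
$$
W^A_{f_1,f_2}(x,\xi )=(2\pi )^{-\frac d2}\int
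f_1(x+Ay)\overline {f_2(x+(A-I)y)}e^{-i\scal y\xi}\, dy ,
$$
and for $a\in \Sigma _1'(\rr {2d})$ the operator $\op _A(a)$ is
determined by
\begin{equation}\label{Eq:OpDef}
(\op _A(a)f,g)=(2\pi )^{-\frac d2}(a,W^A_{g,f}),
\qquad f,g\in \Sigma _1(\rr d).
\end{equation}
Every continuous operator from $\Sigma _1$ to $\Sigma _1'$ has this
form. In the introduction, $\op$ stands for $\op _A$ with any fixed $A$.
For $X=(x,\xi )$ and $Y=(y,\eta )$ we put
\begin{align*}
T_A(X,Y)&=(x-A(x-y),\, A^*\xi +(I-A^*)\eta ,\, \xi -\eta ,\, y-x),
\\
K_a(X,Y)&=(2\pi )^{-d}(\op _A(a)\phi _Y,\phi _X),
\end{align*}
and we write $\omega _A=\omega _0\circ T_A$ when
$\omega _0\in \mascP _E(\rr {4d})$. If $\psi =W^A_{\phi ,\phi}$, then
$W^A_{\phi _X,\phi _Y}$ is a unimodular multiple of
$\psi _{T_A(X,Y)}$. Hence
\begin{equation}\label{Eq:KernelSymbol}
|K_a|=(2\pi )^{-\frac d2}|V_\psi a|\circ T_A .
\end{equation}
Since $\op _A(W^A_{f_1,f_2})f=(2\pi )^{-d/2}(f,f_2)f_1$, we also have
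\begin{equation}\label{Eq:KernelWigner}
|K_a(X,Y)|=(2\pi )^{-\frac d2}|V_\phi f_1(X)V_\phi f_2(Y)|
\quad \text{when}\quad a=W^A_{f_1,f_2}.
\end{equation}
For $f\in \Sigma _1$, \eqref{Eq:Gauss} gives
\begin{equation}\label{Eq:Extension}
\op _A(a)f=V_\phi ^*F,
\qquad F(X)=\int K_a(X,Y)V_\phi f(Y)\, dY .
\end{equation}
We use this formula to extend $\op _A(a)$ to Orlicz modulation spaces.
If $\Sigma _1$ is dense in the domain, as it is under local
$\Delta _2$-conditions, then there is no other continuous extension.

\subsection{Discretization}

Fix $\theta \ge 1$. For a function $F$ on $\rr n$ let
$$
F^\sharp (j)=\sup _{X\in j+[0,1)^n}|F(\theta X)|,\qquad j\in \zz n .
$$
The next lemma is a form of known norm equivalences (see
\cite{ToPfTe,ToUsNaOz}). A short proof is given in Appendix
\ref{app:A}.

\begin{lemma}\label{Lem:Discr}
Let $\Theta$ be an Orlicz parameter, $\omega \in \mascP _E(\rr {2d})$
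and $\omega _0\in \mascP _E(\rr {4d})$. Then, with constants which may
depend on $\theta$,
\begin{enumerate}
\item $\nm f{M^\Theta _{(\omega )}}\asymp
\nm {(\omega V_\phi f)^\sharp}{\ell ^\Theta}$ for
$f\in \Sigma _1'(\rr d)$;

\item $\nm a{M^\Theta _{(\omega _0)}}\asymp
\nm {(\omega _AK_a)^\sharp}{\UU ^\Theta}$ for
$a\in \Sigma _1'(\rr {2d})$;

\item $\nm {V_\phi ^*F}{M^\Theta _{(\omega )}}\lesssim
\nm {(\omega F)^\sharp}{\ell ^\Theta}$ for measurable $F$ such that the
right-hand side is finite.
\end{enumerate}
\end{lemma}

\section{Matrices acting on Orlicz sequence spaces}\label{sec2}

In this section we solve the discrete versions of our problems. For
Orlicz parameters $\Theta _0,\Theta _1,\Theta _2$ we put
\begin{align}
N=N(\Theta _0,\Theta _1,\Theta _2)
&=\sup _\Gamma \, \frac {s_2t_2}{s_0t_0}\cdot
\frac {\Theta _0^{-1}(s_0,t_0)\Theta _1^{-1}(s_1,t_1)}
{\Theta _2^{-1}(s_2,t_2)},
\label{Eq:N}
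\\[1ex]
N_W&=\sup _\Gamma \,
\frac {\Theta _1^{-1}(s_1,t_1)\Theta _2^{-1}(s_2,t_2)}
{\Theta _0^{-1}(s_0,t_0)} .
\label{Eq:NW}
\end{align}
All implicit constants in the section depend only on the common order
$r$.

\subsection{Continuity}

The following theorem is the core of the paper.

\begin{thm}\label{Thm:Matrix}
Let $\Theta _0,\Theta _1,\Theta _2$ be Orlicz parameters. The best
constants $C,C_W\in (0,\infty ]$ in
\begin{align}
\nm {bc}{\ell ^{\Theta _2}}
&\le C\nm b{\UU ^{\Theta _0}}\nm c{\ell ^{\Theta _1}},
\label{Eq:Matrix}
\\
\nm {c_1\otimes c_2}{\UU ^{\Theta _0}}
&\le C_W\nm {c_1}{\ell ^{\Theta _1}}\nm {c_2}{\ell ^{\Theta _2}},
\label{Eq:Tensor}
\end{align}
for finitely supported $b,c,c_1,c_2$, satisfy $C\asymp N$ and
$C_W\asymp N_W$. When the constant is finite, the estimate holds on the
whole spaces, with absolutely convergent series in \eqref{Eq:Matrix}.
\end{thm}

The proof rests on four lemmas. All random variables will be defined on
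finite probability spaces in which every point has positive mass. We
let $\pp (\sX )$ be the random variable which equals $P(\sX =x)$ on the
event $\{ \sX =x\}$, and we put
$\pp (\sX |\sY )=\pp (\sX ,\sY )/\pp (\sY )$. The first lemma is
standard in coding theory (cf.\ \cite[Chapter 5]{CovTho}).

\begin{lemma}\label{Lem:Markov}
Let $u\ge 0$ satisfy $\sum _xu(x,y)\le 1$ for every $y$, and let
$L\ge 1$. Then $u(\sX ,\sY )\le L\, \pp (\sX |\sY )$ outside an event
of probability at most $1/L$.
\end{lemma}

\begin{proof}
The expectation of $u(\sX ,\sY )/\pp (\sX |\sY )$ is at most
$\sum _{x,y}P(\sY =y)u(x,y)\le 1$. Now apply Markov's inequality.
\end{proof}

If $\sX =(\sX ',\sX '')$ takes values in $\zz n\times \zz n$, then the
pair of random variables
$$
s=\pp (\sX '|\sX ''),\qquad t=\pp (\sX '')
$$
is called the \emph{profile} of $\sX$. Note that $st=\pp (\sX )$.

\begin{lemma}\label{Lem:Profile}
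Let $\Theta$ be an Orlicz parameter, $c\in \ell ^\Theta \setminus 0$
and $L\ge 1$.
\begin{enumerate}
\item For every $\sX$, with profile $(s,t)$, we have
$$
|c(\sX )|\le L^{2/r}\nm c{\ell ^\Theta}\Theta ^{-1}(s,t)
$$
outside an event of probability at most $2/L$.

\item If $c$ is finitely supported, then there is an $\sX$, with
profile $(s,t)$, such that everywhere
$$
|c(\sX )|\ge \tfrac 14\nm c{\ell ^\Theta}\Theta ^{-1}(s,t).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\nm c{\ell ^\Theta}=1$. When $\Theta =(\Phi ,\Psi )$
we put $g(m)=\nm {c(\cdo ,m)}{\ell ^\Phi}$, so that
$\nm g{\ell ^\Psi}=1$.

(1) Let $\Theta =(\Phi ,\Psi )$. By left continuity, and with $0/0=0$,
$$
\sum _k\Phi \big (|c(k,m)|/g(m)\big )\le 1
\quad \text{and}\quad
\sum _m\Psi (g(m))\le 1 .
$$
Two applications of Lemma \ref{Lem:Markov}, the second with constant
$\sY$, together with \eqref{Eq:Inv} give
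$$
|c(\sX )|\le g(\sX '')\Phi ^{-1}(Ls)
\quad \text{and}\quad
g(\sX '')\le \Psi ^{-1}(Lt)
$$
outside an event of probability at most $2/L$. If $\Theta =\Phi$, then
one application with $u=\Phi (|c|)$ gives
$|c(\sX )|\le \Phi ^{-1}(Lst)$. In both cases (1) follows from
\eqref{Eq:Doubling}.

(2) Let $h\neq 0$ be any finitely supported sequence. Then
$\sum \Phi (2|h|/\nm h{\ell ^\Phi})>1$, so there is a probability
distribution $\mu$ with $\mu \le \Phi (2|h|/\nm h{\ell ^\Phi})$
pointwise. By \eqref{Eq:Inv},
$$
|h(k)|\ge \tfrac 12\nm h{\ell ^\Phi}\Phi ^{-1}(\mu (k))
\quad \text{when}\quad \mu (k)>0 .
$$
With $h=c$ this settles the case $\Theta =\Phi$. If
$\Theta =(\Phi ,\Psi )$, we choose the distribution of $\sX ''$ by
applying this construction to $g$ and $\Psi$. Then we choose the
distribution of $\sX '$, given $\sX ''=m$, by applying it to
$c(\cdo ,m)$ and $\Phi$. The two lower bounds combine to (2).
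\end{proof}

The next lemma explains why $\Gamma$ appears.

\begin{lemma}\label{Lem:Gamma}
Let $\sX _1,\sX _2$ take values in $\zz d\times \zz d$, and let
$\sX _0=(\sX _1,\sX _2-\sX _1)\in \zz {2d}\times \zz {2d}$. Let
$(s_i,t_i)$ be the profile of $\sX _i$, and let $L\ge 1$. Outside an
event of probability at most $5/L$, the point
$(s_0,t_0,s_1,t_1,s_2,t_2)$ can be moved into $\Gamma$ by multiplying
$s_0$ and $t_0$ by factors in $[L^{-2},L^2]$.
\end{lemma}

\begin{proof}
Put $\sW =\sX _2-\sX _1$. Once $\sW$ is given, $\sX _1''$ and
$\sX _2''$ determine each other, and so do $\sX _1'$ and $\sX _2'$.
Hence
$$
\sigma =\pp (\sX _i'|\sX _i'',\sW )
\quad \text{and}\quad
\tau =\pp (\sX _i''|\sW )
$$
are the same for $i=1$ and $i=2$, and $s_0=\sigma \tau$. Furthermore,
$$
s_0t_0=\pp (\sX _1,\sX _2)\le \min (s_1t_1,s_2t_2).
$$

We apply Lemma \ref{Lem:Markov} five times. As $u$ we take the
conditional distribution of $\sX _i'$ given $\sX _i''$, the
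distribution of $\sX _i''$, and the product of the distributions of
$\sX _1$ and $\sX _2$. Outside an event of probability at most $5/L$
this gives
$$
s_i\le L\sigma ,\quad t_i\le L\tau \quad (i=1,2),
\qquad s_1t_1s_2t_2\le Ls_0t_0 .
$$
Define $\tilde s_0$ and $\tilde t_0$ by
$$
\tilde s_0=\max \big (s_0,\max (s_1,s_2)\max (t_1,t_2)\big ),
\qquad
\tilde s_0\tilde t_0=\max (s_0t_0,s_1t_1s_2t_2).
$$
Then $\tilde s_0/s_0\in [1,L^2]$ and $\tilde t_0/t_0\in [L^{-2},L]$,
and \eqref{Eq:Gamma} holds for the new point. Finally
$\tilde s_0\le 1$, and $\tilde t_0\le 1$ because
$\tilde s_0\tilde t_0\le s_1t_1\le \tilde s_0$.
\end{proof}

Conversely, every point of $\Gamma$ comes from a finite configuration.

\begin{lemma}\label{Lem:Sets}
For every point of $\Gamma$ there are finite sets
$E_1,E_2\subseteq \zz {2d}$ and $E\subseteq E_2\times E_1$ such that
$$
\nm {\chi _E}{\UU ^{\Theta _0}}\asymp \frac 1{\Theta _0^{-1}(s_0,t_0)},
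\qquad
\nm {\chi _{E_i}}{\ell ^{\Theta _i}}\asymp
\frac 1{\Theta _i^{-1}(s_i,t_i)},\quad i=1,2,
$$
and such that the matrix $\chi _E$ maps $\chi _{E_1}$ to
$M\chi _{E_2}$, where $M\asymp s_2t_2/(s_0t_0)$.
\end{lemma}

\begin{proof}
Write $s_i=2^{-\alpha _i}$ and $t_i=2^{-\beta _i}$ for $i=1,2$, and
$s_0=2^{-\kappa}$, $s_0t_0=2^{-\gamma}$. Then $\Gamma$ is given by
$\alpha _i,\beta _i\ge 0$ and
\begin{gather*}
0\le \kappa \le \min (\alpha _1,\alpha _2)+\min (\beta _1,\beta _2),
\\
\max (\alpha _1+\beta _1,\alpha _2+\beta _2)\le \gamma
\le \alpha _1+\beta _1+\alpha _2+\beta _2 .
\end{gather*}
Round $\alpha _i,\beta _i$ down, and move $\kappa ,\gamma$ to the
nearest integers in the resulting intervals. No exponent changes by
more than $5$. By \eqref{Eq:Doubling} we may therefore assume that all
of them are integers.

All numbers chosen below are non-negative integers. Write
$\kappa =\kappa '+\kappa ''$ with
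$\kappa '\le \min (\alpha _1,\alpha _2)$ and
$\kappa ''\le \min (\beta _1,\beta _2)$, and put
$n_i=\alpha _i+\beta _i-\kappa$. Since
$\max (n_1,n_2)\le \gamma -\kappa \le n_1+n_2+\kappa$, we can write
$$
\gamma -\kappa =n+\nu '+\nu '',
\qquad \max (n_1,n_2)\le n\le n_1+n_2,
\quad \nu '\le \kappa ',\quad \nu ''\le \kappa ''.
$$
Choose sets $I_1,I_2$ with $|I_i|=n_i$ and
$I_1\cup I_2=\{ 1,\dots ,n\}$. Split $I_i$ into disjoint sets $I_i'$
and $I_i''$ with $\alpha _i-\kappa '$ and $\beta _i-\kappa ''$
elements. For $\delta \in \{ 0,1\} ^n$ and integers
$0\le u'<2^{\kappa '}$, $0\le v'<2^{\nu '}$ let
$$
j'=u'-\sum _{l\in I_2'}\delta _l2^{\kappa +n+l},
\qquad
k'=u'+v'+\sum _{l\in I_1'}\delta _l2^{\kappa +l}.
$$
Define $j'',k''$ in the same way, with double primes throughout and
with the same $\delta$. We regard $\mathbf Z$ as a coordinate axis in
$\zz d$. Let $E$ be the set of all pairs $(j,k)$ so obtained, where
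$j=(j',j'')$ and $k=(k',k'')$.

By uniqueness of binary expansions, $j$ determines and is determined by
$(u',u'',\delta |_{I_2})$, while $k-j$ determines and is determined by
$(v',v'',\delta )$. In particular the parametrization of $E$ is
injective. We draw three conclusions.

First, $E$ meets $2^{\gamma -\kappa}=1/t_0$ diagonals, each of them in
$2^\kappa =1/s_0$ points. Second, $j$ runs through a product set $E_2$
whose factors have $2^{\alpha _2}$ and $2^{\beta _2}$ elements, and
each $j\in E_2$ occurs
$$
M=2^{\nu '+\nu ''+n-n_2}=2^{\gamma -\alpha _2-\beta _2}
=\frac {s_2t_2}{s_0t_0}
$$
times. Third, $k'$ takes between $2^{\alpha _1}$ and $2^{\alpha _1+1}$
values, and $k''$ takes between $2^{\beta _1}$ and $2^{\beta _1+1}$
values. Let $E_1$ be the product of these two sets of values. The lemma
now follows from \eqref{Eq:Indicator} and \eqref{Eq:Doubling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Matrix}]
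The choice $b=\chi _E$, $c=\chi _{E_1}$ from Lemma \ref{Lem:Sets} gives
$N\lesssim C$.

For the converse we may assume that $b,c\ge 0$ and $h=bc\neq 0$. Choose
$\sX _2$ by applying Lemma \ref{Lem:Profile}\,(2) to $h$ and
$\Theta _2$. In particular $h(\sX _2)>0$. Define $\sX _1$ by
$$
P(\sX _1=k\, |\, \sX _2=j)=\frac {b(j,k)c(k)}{h(j)},
$$
and use the notation of Lemma \ref{Lem:Gamma}. Since
$\pp (\sX _1|\sX _2)=s_0t_0/(s_2t_2)$, we have everywhere
$$
\tfrac 14\nm h{\ell ^{\Theta _2}}\Theta _2^{-1}(s_2,t_2)
\le h(\sX _2)
=\frac {s_2t_2}{s_0t_0}\, b(\sX _2,\sX _1)\, c(\sX _1).
$$
Let $L=10$. We apply Lemma \ref{Lem:Profile}\,(1) to $c$ and $\sX _1$,
and to $(k,m)\mapsto b(k+m,k)$ and $\sX _0$. We also apply Lemma
\ref{Lem:Gamma}. The exceptional events have total probability at most
$9/10$, so some point lies outside all of them. At this point
$$
\nm h{\ell ^{\Theta _2}}\lesssim
\frac {s_2t_2}{s_0t_0}\cdot
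\frac {\Theta _0^{-1}(s_0,t_0)\Theta _1^{-1}(s_1,t_1)}
{\Theta _2^{-1}(s_2,t_2)}\,
\nm b{\UU ^{\Theta _0}}\nm c{\ell ^{\Theta _1}} .
$$
By \eqref{Eq:Doubling}, the right-hand side changes by a bounded factor
when the six variables are moved into $\Gamma$. Hence $C\lesssim N$.

Since $\Gamma$ and $N_W$ are symmetric in the indices $1$ and $2$, we
may consider $b=c_2\otimes c_1$ in \eqref{Eq:Tensor}. The inequality
$\chi _{E_2}\otimes \chi _{E_1}\ge \chi _E$ gives $N_W\lesssim C_W$.
Conversely, let $b\neq 0$. Apply Lemma \ref{Lem:Profile}\,(2) to
$(k,m)\mapsto b(k+m,k)$, and write the resulting random variable as
$\sX _0=(\sX _1,\sX _2-\sX _1)$. Then
$$
\tfrac 14\nm b{\UU ^{\Theta _0}}\Theta _0^{-1}(s_0,t_0)
\le |c_1(\sX _1)c_2(\sX _2)| .
$$
Lemma \ref{Lem:Profile}\,(1) for $c_1$ and $c_2$ and Lemma
\ref{Lem:Gamma}, with $L=10$, give $C_W\lesssim N_W$ as before.

The last assertion follows by truncating $|b|,|c|,|c_1|,|c_2|$ and
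using the Fatou property.
\end{proof}

\subsection{Compactness}

For $0<\ep \le 1$ let $\Theta _{0,\ep}=(\Phi _0,\Psi _0/\ep )$ if
$\Theta _0=(\Phi _0,\Psi _0)$, and $\Theta _{0,\ep}=\Phi _0/\ep$ if
$\Theta _0=\Phi _0$. This parameter still has order $r$, and
$\Theta _{0,\ep}^{-1}(s,t)=\Theta _0^{-1}(s,\ep t)$. Put
$$
N_1(\ep )=N(\Theta _{0,\ep},\Theta _1,\Theta _2),
\qquad
N_2(\ep )=\sup _{0<s,t\le 1}
\frac {\Phi _0^{-1}(\ep st)\Theta _1^{-1}(s,t)}{\Theta _2^{-1}(s,t)} .
$$
Both functions are non-decreasing. The condition for compactness is
\begin{equation}\label{Eq:CompCond}
\lim _{\ep \to 0+}N_1(\ep )=\lim _{\ep \to 0+}N_2(\ep )=0 .
\end{equation}
It implies $N<\infty$, because $N\le \ep ^{-1/r}N_1(\ep )$.

\begin{prop}\label{Prop:Compact}
Suppose that $N<\infty$.
\begin{enumerate}
\item If \eqref{Eq:CompCond} holds, then every $b\in \UU ^{\Theta _0}$
can be approximated, in the operator quasi-norm from
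$\ell ^{\Theta _1}$ to $\ell ^{\Theta _2}$, by its restrictions to
finite sets.

\item If \eqref{Eq:CompCond} fails, then there are
$b\in \UU ^{\Theta _0}$ and finitely supported $c_n$ with
$\nm {c_n}{\ell ^{\Theta _1}}\le 1$, such that $(bc_n)$ has no
convergent subsequence in $\ell ^{\Theta _2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\nm b{\UU ^{\Theta _0}}\le 1$. The outer series in the
definition of this quasi-norm converges. After finitely many diagonals
have been removed, its sum is at most $\ep$. The remaining matrix then
lies in the unit ball of $\UU ^{\Theta _{0,\ep}}$, and its operator
quasi-norm is $\lesssim N_1(\ep )$ by Theorem \ref{Thm:Matrix}.

Each removed diagonal acts as multiplication by some
$g\in \ell ^{\Phi _0}(\zz {2d})$, followed by a translation. For
$0<\delta \le 1$ we have
$$
\nm {g\cdot c}{\ell ^{\Theta _2}}\lesssim
N_2(\delta )\nm g{\ell ^{\Phi _0/\delta}}\nm c{\ell ^{\Theta _1}} .
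$$
For finitely supported $c$ this follows from Lemma
\ref{Lem:Profile}\,(2) for $g\cdot c$ and Lemma \ref{Lem:Profile}\,(1)
for $g$ and $c$, with $L=5$. The general case follows by the Fatou
property. After finitely many entries of $g$ have been removed, the
$\ell ^{\Phi _0/\delta}$ quasi-norm of the rest is at most
$\nm g{\ell ^{\Phi _0}}$. We obtain (1) by choosing first $\ep$ and
then $\delta$ small.

(2) Suppose that $\inf N_1>0$. By Theorem \ref{Thm:Matrix} there are
$\rho >0$ and finitely supported $b_n,c_n$, $n\ge 1$, with
$$
\nm {b_n}{\UU ^{\Theta _{0,\ep _n}}}\le 1,
\quad \nm {c_n}{\ell ^{\Theta _1}}\le 1,
\quad \nm {b_nc_n}{\ell ^{\Theta _2}}\ge \rho ,
\qquad \ep _n=2^{-n}.
$$
Replace them by $b_n(j-2k_n,k-k_n)$ and $c_n(k-k_n)$, where $|k_n|$
grows so fast that different $n$ involve disjoint sets of rows, of
columns and of diagonals. Since $\sum \ep _n=1$, the matrix
$b=\sum b_n$ lies in the unit ball of $\UU ^{\Theta _0}$. The sequences
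$bc_n=b_nc_n$ have disjoint supports, so their mutual distances are at
least $\rho$.

Suppose instead that $\inf N_2>0$. By \eqref{Eq:Indicator} and
\eqref{Eq:Doubling} there are $\rho >0$ and pairwise disjoint finite
product sets $F_n\subseteq \zz d\times \zz d$ such that
$$
g_n\nm {\chi _{F_n}}{\ell ^{\Theta _2}}
\ge \rho \nm {\chi _{F_n}}{\ell ^{\Theta _1}},
\qquad g_n=\Phi _0^{-1}(2^{-n}/|F_n|).
$$
The sequence $g=\sum g_n\chi _{F_n}$ satisfies $\sum \Phi _0(g)\le 1$.
Let $b$ be multiplication by $g$, and let
$c_n=\chi _{F_n}/\nm {\chi _{F_n}}{\ell ^{\Theta _1}}$. Again the
mutual distances of the $bc_n$ are at least $\rho$.
\end{proof}

\section{Continuity and compactness on Orlicz modulation
spaces}\label{sec3}

We now carry the preceding results over to modulation spaces. In this
section $A$ is a real $d\times d$ matrix,
$\Theta _0,\Theta _1,\Theta _2$ are arbitrary Orlicz parameters,
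$\omega _0\in \mascP _E(\rr {4d})$ and
$\omega _1,\omega _2\in \mascP _E(\rr {2d})$. We abbreviate
$$
\mathcal M_0=M^{\Theta _0}_{(\omega _0)}(\rr {2d}),
\qquad
\mathcal M_i=M^{\Theta _i}_{(\omega _i)}(\rr d),\quad i=1,2 .
$$

For the necessity parts we use Gaussians on a sparse lattice. For
$i=1,2$ let
$$
(C_if)(k)=\omega _i(\theta k)(f,\phi _{\theta k}),
\qquad
D_ic=\sum _{k\in \zz {2d}}\frac {c(k)}{\omega _i(\theta k)}\,
\phi _{\theta k},
\qquad G_i=C_iD_i,
$$
and put
$$
\vartheta (j,k)=\omega _A(\theta j,\theta k)\,
\omega _1(\theta k)/\omega _2(\theta j).
$$

\begin{lemma}\label{Lem:Transfer}
If $\theta$ is large enough, then the following holds.
\begin{enumerate}
\item The maps $C_i:\mathcal M_i\to \ell ^{\Theta _i}$ and
$D_i:\ell ^{\Theta _i}\to \mathcal M_i$ are continuous, and $G_i$ is
invertible on $\ell ^{\Theta _i}$ and on $\ell ^r$.

\item If the entrywise product $\vartheta \cdot b$ belongs to
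$\UU ^{\Theta _0}$, then $D_2bC_1=\op _A(a)$ on $\Sigma _1$, where
$\nm a{\mathcal M_0}\lesssim \nm {\vartheta \cdot b}{\UU ^{\Theta _0}}$.

\item Suppose in addition that $b$ is continuous from
$\ell ^{\Theta _1}$ to $\ell ^{\Theta _2}$, and that $\op _A(a)$ extends
continuously to a map from the closure $\mathcal M_1^\circ$ of
$\Sigma _1$ in $\mathcal M_1$ into $\mathcal M_2$. Then
\begin{equation}\label{Eq:Transfer}
bc=G_2^{-1}C_2\op _A(a)D_1G_1^{-1}c,\qquad c\in \ell ^r .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|C_if|\lesssim (\omega _iV_\phi f)^\sharp$. By
\eqref{Eq:Gauss} and the moderateness of $\omega _i$, also
$(\omega _iV_\phi D_ic)^\sharp \lesssim |c|*e^{-|\cdo |}$. Hence Lemma
\ref{Lem:Discr} and \eqref{Eq:Conv} give the continuity in (1). The
matrix of $G_i$ equals $1$ on the main diagonal, and
$$
|G_i(j,k)|\le Ce^{R\theta |j-k|-\theta ^2|j-k|^2/4},
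$$
where $C$ and $R$ are independent of $\theta$. By \eqref{Eq:Conv}, the
operator quasi-norms of $G_i-\operatorname{Id}$ on $\ell ^{\Theta _i}$
and on $\ell ^r$ tend to $0$ as $\theta \to \infty$. A Neumann series
now gives (1).

In (2), $b$ grows at most exponentially. Thus $D_2bC_1$ is continuous
from $\Sigma _1$ to $\Sigma _1'$, and it has a symbol $a$. By
\eqref{Eq:Gauss},
$$
|K_a(X,Y)|\le \sum _{j,k}|b(j,k)|
\frac {\omega _1(\theta k)}{\omega _2(\theta j)}\,
e^{-(|X-\theta j|^2+|Y-\theta k|^2)/4}.
$$
Since $\omega _A$ is moderate, this gives
$(\omega _AK_a)^\sharp \lesssim |\vartheta \cdot b|*e^{-|\cdo |}$, and
(2) follows from Lemma \ref{Lem:Discr} and \eqref{Eq:Conv}.

Finally, $C_2\op _A(a)D_1c=G_2bG_1c$ for finitely supported $c$. By
continuity, $D_1$ maps $\ell ^r$ into $\mathcal M_1^\circ$ and the
identity persists on $\ell ^r$. This gives (3).
\end{proof}

From now on we fix such a $\theta$.

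\subsection{Wigner distributions}

The weight condition of \cite{GRTU} can be written as
\begin{equation}\label{Eq:WeightW}
\omega _0(T_A(X,Y))\lesssim \omega _1(X)\omega _2(Y),
\qquad X,Y\in \rr {2d}.
\end{equation}

\begin{thm}\label{Thm:Wigner}
Let $N_W$ be given by \eqref{Eq:NW}, and consider the estimate
\begin{equation}\label{Eq:WignerEst}
\nm {W^A_{f_1,f_2}}{\mathcal M_0}\lesssim
\nm {f_1}{\mathcal M_1}\nm {f_2}{\mathcal M_2},
\qquad f_i\in \mathcal M_i .
\end{equation}
\begin{enumerate}
\item If \eqref{Eq:WeightW} holds and $N_W<\infty$, then
\eqref{Eq:WignerEst} holds.

\item If \eqref{Eq:WignerEst} holds, then so does \eqref{Eq:WeightW}.
If in addition the two sides of \eqref{Eq:WeightW} are equivalent, as
they are for trivial weights, then $N_W<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $a=W^A_{f_1,f_2}$. By \eqref{Eq:KernelWigner} and
\eqref{Eq:WeightW},
$$
(\omega _AK_a)^\sharp \lesssim
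(\omega _1V_\phi f_1)^\sharp \otimes (\omega _2V_\phi f_2)^\sharp ,
$$
and (1) follows from Lemma \ref{Lem:Discr} and Theorem
\ref{Thm:Matrix}.

For (2), let $c_i$ be finitely supported and $f_i=D_iG_i^{-1}c_i$. Then
$C_if_i=c_i$ and
$\nm {f_i}{\mathcal M_i}\lesssim \nm {c_i}{\ell ^{\Theta _i}}$. By
\eqref{Eq:KernelWigner},
$$
\frac {\omega _A(\theta j,\theta k)}
{\omega _1(\theta j)\omega _2(\theta k)}\, |c_1(j)c_2(k)|
\lesssim (\omega _AK_a)^\sharp (j,k).
$$
Hence \eqref{Eq:WignerEst} shows that the $\UU ^{\Theta _0}$ quasi-norm
of the left-hand side is
$\lesssim \nm {c_1}{\ell ^{\Theta _1}}\nm {c_2}{\ell ^{\Theta _2}}$.
Sequences supported at one point give \eqref{Eq:WeightW} on the
lattice, and then everywhere by moderateness. If the two sides of
\eqref{Eq:WeightW} are equivalent, we obtain \eqref{Eq:Tensor}, and
therefore $N_W<\infty$.
\end{proof}

\subsection{Pseudo-differential operators}

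Here the weight condition of \cite{GRTU} is
\begin{equation}\label{Eq:Weight}
\frac {\omega _2(X)}{\omega _1(Y)}\lesssim \omega _0(T_A(X,Y)),
\qquad X,Y\in \rr {2d}.
\end{equation}
We can now prove our main result, which contains Theorem
\ref{Thm:Intro}.

\begin{thm}\label{Thm:Main}
Let $N$ be given by \eqref{Eq:N}.
\begin{enumerate}
\item Suppose that \eqref{Eq:Weight} holds and $N<\infty$. Then for
every $a\in \mathcal M_0$, formula \eqref{Eq:Extension} extends
$\op _A(a)$ to a continuous map from $\mathcal M_1$ to $\mathcal M_2$,
and
\begin{equation}\label{Eq:MainEst}
\nm {\op _A(a)f}{\mathcal M_2}\lesssim
\nm a{\mathcal M_0}\nm f{\mathcal M_1}.
\end{equation}

\item Suppose that $\op _A(a)$ has a continuous extension from
$\mathcal M_1$ to $\mathcal M_2$ for every $a\in \mathcal M_0$. Then
\eqref{Eq:Weight} holds. If in addition the two sides of
\eqref{Eq:Weight} are equivalent, as they are for trivial weights, then
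$N<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $b=(\omega _AK_a)^\sharp$ and $c=(\omega _1V_\phi f)^\sharp$.
By \eqref{Eq:Weight},
\begin{equation}\label{Eq:Domination}
\Big (\omega _2\int |K_a(\cdo ,Y)V_\phi f(Y)|\, dY\Big )^\sharp
\lesssim bc .
\end{equation}
By Lemma \ref{Lem:Discr} and Theorem \ref{Thm:Matrix},
$\nm {bc}{\ell ^{\Theta _2}}\lesssim
\nm a{\mathcal M_0}\nm f{\mathcal M_1}$. Thus the integral in
\eqref{Eq:Extension} converges absolutely, and Lemma
\ref{Lem:Discr}\,(3) gives \eqref{Eq:MainEst}.

(2) Consider $a\mapsto \op _A(a)$ as a map from $\mathcal M_0$ to the
quasi-Banach space of continuous operators from $\mathcal M_1^\circ$ to
$\mathcal M_2$. Its graph is closed, by \eqref{Eq:OpDef} and the
embeddings of $\mathcal M_0$ and $\mathcal M_2$ into $\Sigma _1'$.
Hence \eqref{Eq:MainEst} holds for $f\in \mathcal M_1^\circ$. For
finitely supported $b$ and $c$, Lemma \ref{Lem:Transfer} now gives
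$$
\nm {bc}{\ell ^{\Theta _2}}\lesssim
\nm {\vartheta \cdot b}{\UU ^{\Theta _0}}\nm c{\ell ^{\Theta _1}} .
$$
Matrices with one non-zero entry show that $\vartheta \gtrsim 1$, which
is \eqref{Eq:Weight} by moderateness. If $\vartheta \asymp 1$, then
$N<\infty$ by Theorem \ref{Thm:Matrix}.
\end{proof}

Consequently, $N<\infty$ if and only if continuity holds for all
weights which satisfy \eqref{Eq:Weight}. For an individual triple of
weights which leaves room in \eqref{Eq:Weight}, we do not claim that
$N<\infty$ is necessary.

The first part of the next theorem extends the compactness assertion in
the main theorem of \cite{GRTU}. The other two parts decide when it
holds for the whole symbol class.

\begin{thm}\label{Thm:Compact}
Suppose that \eqref{Eq:Weight} holds and $N<\infty$, and regard
$\op _A(a)$ as a map from $\mathcal M_1$ to $\mathcal M_2$.
\begin{enumerate}
\item If $a$ lies in the closure of $\Sigma _1(\rr {2d})$ in
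$\mathcal M_0$, then $\op _A(a)$ is compact.

\item If \eqref{Eq:CompCond} holds, then $\op _A(a)$ is compact for
every $a\in \mathcal M_0$.

\item If \eqref{Eq:CompCond} fails and the two sides of
\eqref{Eq:Weight} are equivalent, then $\op _A(a)$ is non-compact for
some $a\in \mathcal M_0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $K_a$ in \eqref{Eq:Extension} is replaced by its restriction to
finitely many cubes, then the resulting operator is compact. Indeed,
$V_\phi f(x,\xi )$ is a fixed continuous non-vanishing function times
an entire function of $x-i\xi$. By Lemma \ref{Lem:Discr}\,(1) and
Montel's theorem, every bounded sequence in $\mathcal M_1$ has a
subsequence along which $V_\phi f$ converges locally uniformly. The
corresponding functions $F$ converge uniformly and vanish outside a
fixed compact set, and Lemma \ref{Lem:Discr}\,(3) applies.

The estimate \eqref{Eq:Domination} remains valid when $K_a$ and
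$b=(\omega _AK_a)^\sharp$ are restricted to corresponding sets. Hence
$\op _A(a)$ is compact as soon as $b$ can be approximated in operator
quasi-norm by its restrictions to finite sets. Proposition
\ref{Prop:Compact}\,(1) therefore gives (2). If $a\in \Sigma _1$, then
$b\in \ell ^r(\zz {4d})$, and the approximation follows from Theorem
\ref{Thm:Matrix}. Together with \eqref{Eq:MainEst} this gives (1).

For (3), take $b$ and $c_n$ from Proposition \ref{Prop:Compact}\,(2),
and $a$ from Lemma \ref{Lem:Transfer}\,(2). If $\op _A(a)$ were
compact, then $(bc_n)$ would have a convergent subsequence, by
\eqref{Eq:Transfer}.
\end{proof}

\subsection{Symbols in classical modulation spaces}

When $\Theta _0$ consists of power functions, the variables $s_0$ and
$t_0$ can be eliminated.

\begin{cor}\label{Cor:Leb}
Let $p,q\in (0,\infty ]$,
$\alpha =\max (\frac 1q-\frac 1p,0)$ and $\beta =\max (1-\frac 1q,0)$,
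and let $\Phi _i,\Psi _i$, $i=1,2$, be quasi-Young functions. Then
$\op _A(a)$ is continuous from $M^{\Phi _1,\Psi _1}(\rr d)$ to
$M^{\Phi _2,\Psi _2}(\rr d)$ for every $a\in M^{p,q}(\rr {2d})$, if and
only if
\begin{equation}\label{Eq:Leb}
t^{\frac 1q}\Phi _1^{-1}(s)\lesssim
s^\beta \max (s,t)^\alpha \Phi _2^{-1}(t),
\qquad s,t\in (0,1],
\end{equation}
and the same estimate holds for $\Psi _1,\Psi _2$.
\end{cor}

\begin{proof}
Let $R_\Phi (s,t)$ be the left-hand side of \eqref{Eq:Leb} divided by
the right-hand side, and define $R_\Psi$ likewise. We show that
$N=\sup R_\Phi \cdot \sup R_\Psi$. We have
$$
\frac {\Theta _0^{-1}(s_0,t_0)}{s_0t_0}
=s_0^{\frac 1p-\frac 1q}(s_0t_0)^{\frac 1q-1}.
$$
For fixed $s_1,t_1,s_2,t_2$, the quantities $s_0\le 1$ and $s_0t_0$
vary independently in the intervals given by \eqref{Eq:Gamma}. The
maximum of the first factor is
$(\max (s_1,s_2)\max (t_1,t_2))^{-\alpha}$.

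If $q\ge 1$, then the maximum of the second factor is
$(s_1t_1s_2t_2)^{-\beta}$, and the expression in \eqref{Eq:N} becomes
$R_\Phi (s_1,s_2)R_\Psi (t_1,t_2)$. If $q<1$, then this maximum is
$\min (s_1t_1,s_2t_2)^{1/q-1}$. The expression in \eqref{Eq:N} is now
at most $R_\Phi (s_1,s_2)R_\Psi (t_1,t_2)$, with equality when
$s_2\le s_1$ and $t_2\le t_1$. This range gives the full supremum,
because $\beta =0$ implies $R_\Phi (s,t)\le R_\Phi (t,t)$ for $s\le t$,
and similarly for $R_\Psi$.
\end{proof}

Proposition \ref{Prop:Intro} follows by applying the corollary with
$\Phi _2^*,\Psi _2^*$ in place of $\Phi _2,\Psi _2$ and using
\eqref{Eq:Conj}. In that case $\alpha =\frac 1{p'}-\frac 1{q'}$ and
$\beta =\frac 1{q'}$.

\begin{rem}\label{Rem:Old}
Let $p>1$. In \cite{GRTU}, $\Phi$ is called $p'$-steered if
$\Phi (t^{1/p'})$ agrees with a Young function near the origin, or if
$\limsup _{t\to 0+}\Phi (t)/t^{p'}=\infty$. The proof there uses the
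second alternative in the form $\Phi (t)\gtrsim t^{p'}$ near the
origin. With this reading, \eqref{Eq:OldCond} implies
\eqref{Eq:TwoVar}, so that the continuity in \cite{GRTU} is a special
case of Theorem \ref{Thm:Main}.

In fact, by symmetry we may assume that $t\le s$. Under the first
alternative,
$\Phi _1^{-1}(s)\lesssim (s/t)^{1/p'}\Phi _1^{-1}(t)$, and we apply the
last estimate in \eqref{Eq:OldCond} at $t$. Under the second one we
multiply $\Phi _1^{-1}(s)\lesssim s^{1/p'}$ by
$\Phi _2^{-1}(t)\lesssim t^{1/q'}$.
\end{rem}

The condition on the upper limit is not enough by itself.

\begin{example}\label{Ex:Counter}
Let $p'=2$ and $q'=4$. Let $w$ be the piecewise linear function on
$[0,\infty )$ with nodes $w(0)=0$ and $w(3^n)=(-3)^n/8$, $n\ge 0$. Then
$|w(x)|\le x/8$ and $|w'|\le 1/4$. Put
$$
u_i(x)=\tfrac 38x-(-1)^iw(x)+\tfrac 14\log (1+x),\qquad i=1,2,
$$
so that $\frac 18\le u_i'\le \frac 78$. Define $g_i$ by
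$g_i(e^{-u_i(x)})=e^{-x}$, and by $g_i(t)=t$ for $t\ge 1$. Then
$g_i(t)/t$ is non-decreasing and $g_i(2t)\le 2^8g_i(t)$. Hence
$\Phi _i(t)=\int _0^tg_i(\tau )\tau ^{-1}\, d\tau$ is a Young function
with $g_i(t/2)\le \Phi _i(t)\le g_i(t)$. It satisfies the
$\Delta _2$-condition, and $\Phi _i^{-1}(e^{-x})\asymp e^{-u_i(x)}$.

Since $u_i\ge x/4$ and $u_1+u_2\ge 3x/4$, the conditions
\eqref{Eq:OldCond} hold. Since $u_i(x)-x/2$ is unbounded from above, we
also have $\limsup _{t\to 0+}\Phi _i(t)/t^2=\infty$. On the other hand,
if $x=3^n$ with $n$ odd, then
$$
u_1(x)+u_2(3x)=x+O(n),
$$
whereas \eqref{Eq:TwoVar} at $(s,t)=(e^{-x},e^{-3x})$ requires this sum
to be at least $5x/4-C$. Thus, with $\Psi _i=\Phi _i$, the map
\eqref{Eq:OldMap} fails to be continuous for some $a\in M^{2,4/3}$.
\end{example}

\section{Symbol classes for the entropy space}\label{sec4}

In this section $\Phi$ is a Young function which equals $-t^2\log t$
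near the origin. By \cite{GRTU}, the entropy functional is continuous
on $M^\Phi (\rr d)$ but not on $M^2(\rr d)$. With
$\lambda (s)=1+\log (1/s)$ we have
\begin{equation}\label{Eq:EntInv}
\Phi ^{-1}(s)\asymp (s/\lambda (s))^{\frac 12},
\qquad
(\Phi ^*)^{-1}(s)\asymp (s\lambda (s))^{\frac 12},
\qquad 0<s\le 1 .
\end{equation}

\begin{thm}\label{Thm:Entropy}
Let $\Phi _0,\Psi _0$ be quasi-Young functions. Then $\op _A(a)$ is
continuous on $M^\Phi (\rr d)$ for every
$a\in M^{\Phi _0,\Psi _0}(\rr {2d})$, if and only if
\begin{equation}\label{Eq:EntCond}
\Phi _0^{-1}(s)\Psi _0^{-1}(t)\lesssim
\Big (st\, \frac {\lambda (s)}{\lambda (t)}\Big )^{\frac 12},
\qquad 0<t\le s\le 1 .
\end{equation}
In particular this holds for $M^{\Phi ^*,\Phi}(\rr {2d})$. It holds for
$M^{p,q}(\rr {2d})$, $0<p,q\le \infty$, if and only if $q<2$ and
$\frac 1p+\frac 1q\ge 1$.
\end{thm}

\begin{proof}
We use Theorem \ref{Thm:Main} with $\Theta _1=\Theta _2=\Phi$, and put
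$u_i=s_it_i$. By \eqref{Eq:EntInv}, $N<\infty$ means that
\begin{equation}\label{Eq:EntN}
\Phi _0^{-1}(s_0)\Psi _0^{-1}(t_0)\lesssim
s_0t_0\Big (\frac {\lambda (u_1)}{u_1u_2\lambda (u_2)}\Big )^{\frac 12}
\quad \text{on}\quad \Gamma .
\end{equation}
For $t\le s$ the point $(s,t,s,1,t,1)$ belongs to $\Gamma$, and it
gives \eqref{Eq:EntCond}.

Conversely, assume \eqref{Eq:EntCond}. On $(0,1]$ the functions
$\lambda (u)$ and $\lambda (u)/u$ decrease, while $u\lambda (u)$
increases. On $\Gamma$ we have $u_1,u_2\le s_0$, and
$v=s_0t_0/u_1$ satisfies $\max (u_2,t_0)\le v\le 1$. Hence
$$
u_1u_2\lambda (u_2)\le u_1v\lambda (v)\le s_0t_0\lambda (t_0)
\quad \text{and}\quad \lambda (u_1)\ge \lambda (s_0).
$$
This proves \eqref{Eq:EntN} when $t_0\le s_0$. Let $t_0>s_0$. Since
$u_1,u_2\le s_0$, the right-hand side of \eqref{Eq:EntN} is at least
$t_0$. The left-hand side is at most
$\Phi _0^{-1}(t_0)\Psi _0^{-1}(t_0)\lesssim t_0$.

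The assertion on $M^{\Phi ^*,\Phi}$ follows from \eqref{Eq:EntInv}. For
$M^{p,q}$, the cases $s=1$ and $s=t$ of \eqref{Eq:EntCond} give $q<2$
and $\frac 1p+\frac 1q\ge 1$. Under these conditions
$$
s^{\frac 1p-\frac 12}t^{\frac 1q-\frac 12}
\le (t/s)^{\frac 1q-\frac 12}
\lesssim \lambda (t/s)^{-\frac 12}
\le (\lambda (s)/\lambda (t))^{\frac 12},
$$
which is \eqref{Eq:EntCond}.
\end{proof}

Neither function in $M^{\Phi ^*,\Phi}$ can be improved. Indeed, $s=1$
in \eqref{Eq:EntCond} gives $\Psi _0^{-1}\lesssim \Phi ^{-1}$ on
$(0,1]$, whatever $\Phi _0$ is. If $\Psi _0=\Phi$, then $s=t$ gives
$\Phi _0^{-1}\lesssim (\Phi ^*)^{-1}$ on $(0,1]$.

\begin{rem}\label{Rem:Fubini}
The spaces $M^{\Phi ,\Phi}$ and $M^\Phi$ are identified in
\cite{GRTU,TofUst}, but they have to be kept apart, as is known for the
underlying Orlicz spaces (see e.g.\ \cite{Pet}). For the present $\Phi$
we have $\Phi ^{-1}(s)^2/\Phi ^{-1}(s^2)\to 0$ as $s\to 0+$. By
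\eqref{Eq:Indicator} and Lemma \ref{Lem:Transfer}\,(1), the norms of
$M^{\Phi ,\Phi}$ and $M^\Phi$ are therefore not equivalent. This should
be kept in mind when our results are compared with statements on
$M^\Phi$ which rely on the identification.
\end{rem}

\appendix

\section{Local suprema of short-time Fourier transforms}\label{app:A}

Here we prove Lemma \ref{Lem:Discr}, using the maximal function
argument of Peetre \cite{Pee}. Put
$F^{[\rho ]}(X)=\sup _{|Y|\le \rho}|F(X+Y)|$.

\begin{lemma}\label{Lem:Peetre}
Let $\psi _1,\psi _2\in \Sigma _1(\rr n)\setminus 0$,
$\omega \in \mascP _E(\rr {2n})$ and $\rho >0$. Then
$$
\nm {(\omega V_{\psi _2}f)^{[\rho ]}}{L^\Theta}\lesssim
\nm {\omega V_{\psi _1}f}{L^\Theta},
\qquad f\in \Sigma _1'(\rr n).
$$
\end{lemma}

\begin{proof}
Let $F_i=\omega |V_{\psi _i}f|$, and assume that $F_1\in L^\Theta$. The
inversion formula gives
$|V_{\psi _i}f|\lesssim |V_{\psi _1}f|*|V_{\psi _i}\psi _1|$. Hence for
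every $R>0$,
\begin{equation}\label{Eq:Repr}
F_i(X)\le C_R\int F_1(Y)e^{-R|X-Y|}\, dY,\qquad i=1,2,
\end{equation}
with $C_R$ independent of $f$. Let
$H_R(X)=\sup _YF_1(Y)e^{-R|X-Y|}$. By \eqref{Eq:Repr} and the triangle
inequality,
$$
H_R\le C_R\, F_1*e^{-R|\cdo |}
\le C_RH_R^{1-r}\cdot \big (F_1^r*e^{-rR|\cdo |}\big ).
$$
If $H_R$ is finite, we get $H_R^r\le C_RF_1^r*e^{-rR|\cdo |}$. The
functional $F\mapsto \nm {|F|^{1/r}}{L^\Theta}^r$ is a translation
invariant Banach function norm with the Fatou property. Minkowski's
inequality therefore gives
\begin{equation}\label{Eq:Peetre}
\nm {H_R}{L^\Theta}\le C_R'\nm {F_1}{L^\Theta}.
\end{equation}

Since $F_1$ grows at most exponentially, $H_R$ is finite for some $R$,
which may depend on $f$. Then \eqref{Eq:Peetre} and
$H_R(X+Y)\ge e^{-R|Y|}F_1(X)$ show that $F_1$ is bounded. Thus $H_1$ is
finite, and \eqref{Eq:Peetre} holds with $R=1$. Finally,
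\eqref{Eq:Repr} with $R=2$ gives $F_2\lesssim H_1$, and
$H_1^{[\rho ]}\le e^\rho H_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Discr}]
If a function is constant on the cubes $\theta (j+[0,1)^{2n})$, then
its $L^\Theta$ quasi-norm is equivalent to the $\ell ^\Theta$
quasi-norm of its values. The step function with values $F^\sharp (j)$
lies between $|F|$ and $F^{[\rho ]}$ when $\rho$ is large. Hence (1)
follows from Lemma \ref{Lem:Peetre}. By \eqref{Eq:Gauss} we have
$(\omega V_\phi V_\phi ^*F)^\sharp \lesssim
(\omega F)^\sharp *e^{-|\cdo |}$, so (3) follows from (1) and
\eqref{Eq:Conv}.

For (2), let $H=\omega _0V_\psi a$ with $\psi =W^A_{\phi ,\phi}$, and
let $b=(\omega _AK_a)^\sharp$. For $Y=(y,\eta )$ and $Z=(z,\zeta )$ put
$$
S(Y,Z)=T_A(Y+Z,Y)=(y+(I-A)z,\, \eta +A^*\zeta ,\, \zeta ,\, -z).
$$
Composition with $S$ preserves the quasi-norm of
$L^\Theta (\rr {2d}\times \rr {2d})$, since $S$ translates $Y$ for
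fixed $Z$ and rotates $Z$. If
$(Y,Z)\in \theta ((k,m)+[0,1)^{4d})$, then \eqref{Eq:KernelSymbol}
gives
$$
b(k+m,k)\lesssim H^{[\rho ]}(S(Y,Z)),
\qquad
|H(S(Y,Z))|\lesssim \sum _{l\in \{ 0,1\} ^{2d}}b(k+m+l,k),
$$
where $\rho$ depends only on $A$, $d$ and $\theta$. Therefore
$$
\nm H{L^\Theta}\lesssim \nm b{\UU ^\Theta}
\lesssim \nm {H^{[\rho ]}}{L^\Theta}.
$$
By Lemma \ref{Lem:Peetre}, both outer expressions are equivalent to
$\nm a{M^\Theta _{(\omega _0)}}$.
\end{proof}

\end{document}
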